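\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Nowhere dense \textsf{P}-sets in the Cohen model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dow and Guzm\'{a}n showed that after adding fewer than $\aleph_{\omega}$ Cohen or random reals to a model of \textsf{CH}, some ultrafilter contains no tower, and that in the Cohen case $\omega^{\ast}$ is not covered by nowhere dense \textsf{P}-sets. We derive both results from one $\Delta$-system lemma, without elementary submodels. We also show that the second result fails for random reals.
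\end{abstract}

\section{Introduction}

A closed subset of a topological space is a \textsf{P}\emph{-set} if it lies in the interior of every $G_{\delta}$ set that contains it. Kunen, van Mill and Mills \cite{KvMM} studied which compact spaces are unions of nowhere dense \textsf{P}-sets. They found such a space of weight $\omega_{2}$ and proved that there is none of $\pi$-weight $\omega_{1}$.

For $\omega^{\ast}=\beta\omega\setminus\omega$, this is a question about ultrafilters. Stone duality matches the complements of nowhere dense \textsf{P}-sets with the tall \textsf{P}-ideals,\footnote{See Section \ref{notation} for the definitions.} so these two assertions say the same thing:

\begin{enumerate}
\item The nowhere dense \textsf{P}-sets do not cover $\omega^{\ast}$.
\item Some ultrafilter has a member in each tall \textsf{P}-ideal.
\end{enumerate}

They follow from the Continuum Hypothesis (\textsf{CH}) by \cite{KvMM}, and they fail in a model of Balcar, Frankiewicz and Mills \cite{BFM}. For Cohen and random extensions, the following results are known.

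\begin{theorem}
[Dow \cite{Dow}]Assume \textsf{CH} and $\square_{\omega_{1}}$. After adding $\omega_{2}$ Cohen reals, the nowhere dense \textsf{P}-sets do not cover $\omega^{\ast}$.
\end{theorem}

\begin{theorem}
[Dow, Guzm\'{a}n \cite{DG}]\label{main}Assume \textsf{CH} and let $\kappa<\aleph_{\omega}$ be an infinite cardinal.
\begin{enumerate}
\item After adding $\kappa$ Cohen reals or $\kappa$ random reals, some ultrafilter intersects every increasing tower.
\item After adding $\kappa$ Cohen reals, the nowhere dense \textsf{P}-sets do not cover $\omega^{\ast}$.
\end{enumerate}
\end{theorem}

Our aim is a simpler proof of Theorem \ref{main}. We arrange the names for subsets of $\omega$ in $\omega_{1}$ levels, so that among any uncountably many names of one level there are uncountably many copies of a single name, placed along a $\Delta$-system. Such a level behaves like a countable set: one member of a given tower meets all the infinite sets of the level at once. The usual \textsf{CH} argument then produces the ultrafilter. This replaces the $n$-models, decisive partitions and nice patterns of \cite{DG}, together with the results imported there from \cite{DGrandom}. Tall \textsf{P}-ideals are treated directly, so we need neither intermediate models nor the preservation of towers by Cohen forcing.

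Several ingredients come from earlier work. The closing-off argument of Section \ref{criterion} is that of \cite{KvMM}, in the form used in \cite{Dow} and \cite{DG}. Applying it to names, which are then moved by permutations, is the approach of \cite{Dow} and \cite{DG}. Bounds on order types, and fixed injections of ordinals into smaller cardinals, are used in \cite{DG} to analyze intersections of submodels. A related induction gives cofinal Kurepa families on $\omega_{n}$ (see \cite{Walks}). Our contribution is the $\Delta$-system decomposition of Proposition \ref{decomposition} and its use to handle a whole level in one step.

Sections \ref{notation} and \ref{review} fix notation and recall standard facts. Section \ref{criterion} contains the \textsf{CH} argument, and the levels are built in Section \ref{supports}. The two parts of Theorem \ref{main} are proved, independently of each other, in Sections \ref{towers} and \ref{cohen}. Section \ref{random} is a supplement, not used in the proof. It shows that the second part fails for $\omega_{2}$ or more random reals, which answers the first problem of \cite{DG}. The last section discusses larger cardinals.

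\section{Notation\label{notation}}

Ultrafilters are non-principal ultrafilters on $\omega$. Ideals are proper and contain the finite sets. We say that $B$ \emph{almost contains} $A$, and write $A\subseteq^{\ast}B$, when $A\setminus B$ is finite.

\begin{definition}
Let $\mathcal{A}\subseteq\mathcal{P}(\omega)$.
\begin{enumerate}
\item $\mathcal{A}$ is \emph{tall} if each infinite subset of $\omega$ has infinite intersection with a member of $\mathcal{A}$.
\item $\mathcal{A}$ is $\sigma$\emph{-directed} if any countably many members of $\mathcal{A}$ are almost contained in a single member. A \textsf{P}\emph{-ideal} is a $\sigma$-directed ideal.
\item $\mathcal{A}$ is an \emph{increasing tower of length} $\lambda$ if it is tall and $\mathcal{A}=\{A_{\xi}\mid\xi<\lambda\}$, where $A_{\xi}\subseteq^{\ast}A_{\eta}$ for $\xi<\eta$.
\end{enumerate}
\end{definition}

We allow a tower to have repetitions and cofinite members. A sequence of sets is a $\Delta$\emph{-system} if any two terms with distinct indices have the same intersection, called the \emph{root}. In particular, a constant sequence is a $\Delta$-system. Functions are regarded as sets of pairs, and a composition of partial functions is defined wherever it makes sense.

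\section{Review on names and automorphisms\label{review}}

Let $\kappa$ be an infinite cardinal. Cohen forcing $\mathbb{C}(\kappa)$ consists of the finite partial functions from $\kappa$ to $2$, and random forcing $\mathbb{B}(\kappa)$ is the measure algebra of $2^{\kappa}$. We write $\mathbb{P}(\kappa)$ for either one. Both are ccc and add a generic function $\dot{c}:\kappa\rightarrow2$.

Unless otherwise stated, a \emph{name} is a $\mathbb{P}(\kappa)$-name for a subset of $\omega$. We identify names that are forced to be equal, and we do the same with names for families. Given a Borel function $F:2^{\omega}\rightarrow\mathcal{P}(\omega)$ and an injection $e:\omega\rightarrow\kappa$, let $F[e]$ be the name for $F(\dot{c}\circ e)$. We call $\ran(e)$ a \emph{support} of this name. The following facts are standard (see \cite{KunenRC}).

\begin{enumerate}
\item[(F1)] Every name has the form $F[e]$.
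\item[(F2)] A permutation $\pi$ of $\kappa$ induces an automorphism of $\mathbb{P}(\kappa)$, which sends each $F[e]$ to $F[\pi\circ e]$.
\item[(F3)] For $p\in\mathbb{C}(\kappa)$, whether $p\Vdash m\in F[e]$ depends only on $m$, $F$ and the finite function $p\circ e$.
\end{enumerate}

When we say that a name is infinite, almost contains another name, or is a member of $\dot{\mathcal{A}}$, we mean that every condition forces this. The same convention applies to the phrases ``name for a tall $\sigma$-directed family'' and ``name for an increasing tower of length $\omega_{1}$''. Every such family or tower in the extension has a name of this kind, obtained by mixing with a name for $\{\omega\}$.

We say that $\dot{A}$ \emph{hits} $\dot{W}$ if $\dot{A}\cap\dot{W}$ is infinite. Thus $\dot{A}$ fails to hit $\dot{W}$ exactly when some condition forces the intersection to be finite. The maximal principle gives one more fact.

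\begin{enumerate}
\item[(F4)] Let $\dot{\mathcal{A}}$ be a name for a tall $\sigma$-directed family. Given countably many members of $\dot{\mathcal{A}}$ and countably many infinite names, some member of $\dot{\mathcal{A}}$ almost contains each of the former and hits each of the latter.
\end{enumerate}

The next classical result is needed only in Section \ref{towers}. We recall its proof.

\begin{theorem}
[Kunen]\label{kunen}Under \textsf{CH}, $\mathbb{P}(\kappa)$ forces that $\mathcal{P}(\omega)/\mathrm{fin}$ has no strictly increasing sequence of length $\omega_{2}$.
\end{theorem}

\begin{proof}
Suppose that $p$ forces $\langle F_{\xi}[e_{\xi}]\mid\xi<\omega_{2}\rangle$ to be strictly increasing modulo finite sets. Let $T$ be a countable set of coordinates on which $p$ depends. By \textsf{CH}, we may assume that the sets $T\cup\ran(e_{\xi})$ form a $\Delta$-system with root $K$, and that $F_{\xi}$ and $e_{\xi}\cap(\omega\times K)$ do not depend on $\xi$. The permutation that exchanges $e_{0}(n)$ and $e_{1}(n)$ for every $n$, and moves nothing else, fixes $p$ and exchanges the first two names. This is a contradiction.
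\end{proof}

\section{The argument under \textsf{CH}\label{criterion}}

We begin by isolating what the \textsf{CH} proof needs.

\begin{definition}
A \emph{stratification} is a $\subseteq$-increasing sequence $\langle\mathcal{N}_{\alpha}\mid\alpha<\omega_{1}\rangle$ of sets of names, each closed under $\cap$, whose union is the set of all names.

Given a stratification, a name $\dot{\mathcal{A}}$ for a tall $\sigma$-directed family is \emph{uniformly tall} if for each $\alpha<\omega_{1}$, a single member of $\dot{\mathcal{A}}$ hits every infinite name in $\mathcal{N}_{\alpha}$.
\end{definition}

\begin{proposition}
\label{ultrafilter}For any stratification, $\mathbb{P}(\kappa)$ forces that some ultrafilter intersects every family that has a uniformly tall name.
\end{proposition}

\begin{proof}
For each uniformly tall $\dot{\mathcal{A}}$, choose countable ordinals $\alpha_{0}<\alpha_{1}<\cdots$ and members $\dot{A}_{k}$ of $\dot{\mathcal{A}}$ such that $\check{\omega}\in\mathcal{N}_{\alpha_{0}}$, $\dot{A}_{k}$ hits every infinite name in $\mathcal{N}_{\alpha_{k}}$, and $\dot{A}_{k}\in\mathcal{N}_{\alpha_{k+1}}$. Put $\mathcal{M}=\bigcup_{k}\mathcal{N}_{\alpha_{k}}$ and choose a member $\dot{B}$ of $\dot{\mathcal{A}}$ that almost contains every $\dot{A}_{k}$. The pair $(\mathcal{M},\dot{B})$ has the following property:

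\begin{enumerate}
\item[$(\ast)$] For each infinite $\dot{W}\in\mathcal{M}$ there is an infinite $\dot{W}^{\prime}\in\mathcal{M}$ with $\dot{W}^{\prime}\subseteq^{\ast}\dot{W}\cap\dot{B}$.
\end{enumerate}

\noindent Indeed, if $\dot{W}\in\mathcal{N}_{\alpha_{k}}$, take $\dot{W}^{\prime}=\dot{W}\cap\dot{A}_{k}$.

Consider finitely many of these pairs. Since the stratification is increasing, we can list them as $(\mathcal{M}_{i},\dot{B}_{i})$, $i\leq n$, with $\mathcal{M}_{0}\subseteq\cdots\subseteq\mathcal{M}_{n}$. Start with $\check{\omega}$ and apply $(\ast)$ to each pair in turn. The result is an infinite name almost contained in $\dot{B}_{0}\cap\cdots\cap\dot{B}_{n}$. Hence, in the extension, all the chosen sets $B$ belong to one ultrafilter.
\end{proof}

If the levels are countable, uniform tallness is automatic by (F4). The argument above, with sets in place of names, is then the proof that \textsf{CH} rules out a covering. When there are more than $\aleph_{1}$ names, we need a substitute for countability.

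\section{On countable supports\label{supports}}

In Sections \ref{supports}, \ref{towers} and \ref{cohen} we fix an infinite cardinal $\kappa<\aleph_{\omega}$. Let $E$ be the set of injective partial functions from $\omega$ to $\kappa$. For $e,f\in E$, the way in which their ranges overlap is recorded by
\[
f^{-1}\circ e=\{(m,n)\mid e(m)=f(n)\}.
\]

\begin{proposition}
[\textsf{CH}]\label{decomposition}$E$ is the union of a $\subseteq$-increasing sequence $\langle E_{\alpha}\mid\alpha<\omega_{1}\rangle$ such that for each $\alpha$:
\begin{enumerate}
\item The set $\{f^{-1}\circ e\mid e,f\in E_{\alpha}\}$ is countable.
\item Every $\omega_{1}$-sequence in $E_{\alpha}$ has an uncountable subsequence that is a $\Delta$-system.
\item If $\kappa\leq\omega_{1}$, then $E_{\alpha}$ is countable.
\end{enumerate}
\end{proposition}

\begin{proof}
For $e\in E$, let $s(e)$ be the least ordinal $\gamma$ with $\ran(e)\subseteq\gamma$. Call $e$ \emph{small} if $s(e)<\omega_{1}$. By \textsf{CH}, we can list the small functions as $\{u_{\beta}\mid\beta<\omega_{1}\}$. Fix a bijection $g_{\gamma}:\gamma\rightarrow|\gamma|$ for each $\gamma\leq\kappa$, and consider two operations on $E$:

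\begin{itemize}
\item The \emph{cut} of $e$ at an ordinal $\beta$ is $e\cap(\omega\times\beta)$.
\item The \emph{compression} of $e$ is $g_{s(e)}\circ e$.
\end{itemize}

If $e$ is not small, then $|s(e)|<s(e)$, because $\ran(e)$ is countable and every uncountable cardinal below $\aleph_{\omega}$ is regular.

A function in $E$ has countably many cuts, one for each initial segment of its range. So the closure $D(e)$ of $\{e\}$ under both operations is countable. Let $E_{\alpha}$ consist of those $e$ such that every function in $D(e)$ has range of order type less than $\alpha$, and every small function in $D(e)$ belongs to $\{u_{\beta}\mid\beta<\alpha\}$. These sets increase and cover $E$. Each of them is closed under both operations and contains only countably many small functions. In particular, the third point holds.

\medskip

For the first point, it is enough to show that if $e,f\in E_{\alpha}$, then $f^{-1}\circ e=v^{-1}\circ u$ for some small $u,v\in E_{\alpha}$. We use induction on the least $\gamma$ with $\ran(e)\cap\ran(f)\subseteq\gamma$. Cutting both functions at $\gamma$ does not change $f^{-1}\circ e$, so we may assume that $s(e)=s(f)=\gamma$. If $\gamma<\omega_{1}$, we are done. Otherwise, compress both functions. They are composed with the same injection $g_{\gamma}$, so $f^{-1}\circ e$ is again unchanged. The new ranges lie in $|\gamma|<\gamma$, and the inductive hypothesis applies.

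\medskip

For the second point, let $\langle e_{\xi}\mid\xi<\omega_{1}\rangle$ be a sequence in $E_{\alpha}$. We use induction on $\gamma=\sup_{\xi}s(e_{\xi})$. Passing to a subsequence, which does not raise $\gamma$, we may assume that $\xi\mapsto s(e_{\xi})$ is constant or strictly increasing.

Suppose that it is constant. If $\gamma<\omega_{1}$, then uncountably many $e_{\xi}$ are equal. Otherwise, apply the inductive hypothesis to the compressions $g_{\gamma}\circ e_{\xi}$ and pull the resulting $\Delta$-system back along $g_{\gamma}$.

Now suppose that it is strictly increasing. Then $\gamma$ has cofinality $\omega_{1}$ and $s(e_{\xi})<\gamma$ for all $\xi$.

\begin{claim}
There is $\beta<\gamma$ such that whenever $\beta\leq\beta^{\prime}<\gamma$, uncountably many $e_{\xi}$ take no value in $[\beta,\beta^{\prime})$.
\end{claim}

If not, we can build a continuous increasing sequence $\langle\beta_{i}\mid i\leq\alpha\rangle$ below $\gamma$ such that each $[\beta_{i},\beta_{i+1})$ meets $\ran(e_{\xi})$ for all but countably many $\xi$. Since $\alpha$ is countable, some $\ran(e_{\xi})$ meets all these intervals. Its order type is then at least $\alpha$, contrary to $e_{\xi}\in E_{\alpha}$. The claim follows.

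Fix such a $\beta$. Countably many ranges are bounded in $\gamma$, so the claim lets us choose recursively an uncountable subsequence along which the sets $\ran(e_{\xi})\setminus\beta$ are pairwise disjoint. By the inductive hypothesis, the cuts at $\beta$ form a $\Delta$-system along a further uncountable subsequence. The corresponding $e_{\xi}$ form a $\Delta$-system with the same root.
\end{proof}

Use \textsf{CH} to list the Borel functions from $2^{\omega}$ to $\mathcal{P}(\omega)$ as $\{F_{\beta}\mid\beta<\omega_{1}\}$. Let $\mathcal{N}_{\alpha}$ be the closure under $\cap$ of
\[
\{F_{\beta}[e]\mid\beta<\alpha,\ e\in E_{\alpha},\ \dom(e)=\omega\}.
\]
By (F1) this is a stratification, and from now on uniform tallness refers to it.

\begin{lemma}
[\textsf{CH}]\label{copies}Every $\omega_{1}$-sequence in $\mathcal{N}_{\alpha}$ has a subsequence of the form $\langle F[d_{\xi}]\mid\xi<\omega_{1}\rangle$, where $F$ is fixed and, for some $R\subseteq\omega$, the map $\xi\mapsto d_{\xi}(n)$ is constant if $n\in R$ and injective if $n\notin R$.
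\end{lemma}

\begin{proof}
After thinning out, the $\xi$-th term is $\bigcap_{i\leq k}F_{\beta_{i}}[e_{\xi}^{i}]$, where $e_{\xi}^{i}\in E_{\alpha}$ and neither $k$ nor the $\beta_{i}$ depend on $\xi$. By finitely many applications of Proposition \ref{decomposition}, we may also assume that no $(e_{\xi}^{j})^{-1}\circ e_{\xi}^{i}$ depends on $\xi$, and that $\langle e_{\xi}^{i}\mid\xi<\omega_{1}\rangle$ is a $\Delta$-system for each $i$. The latter implies that each map $\xi\mapsto e_{\xi}^{i}(m)$ is constant or injective.

Declare $(i,m)$ and $(j,n)$ equivalent if $e_{\xi}^{i}(m)=e_{\xi}^{j}(n)$. This relation does not depend on $\xi$. Number its classes by $\omega$ and let $h_{i}(m)$ be the number of the class of $(i,m)$. For each $\xi$ there is a unique injection $d_{\xi}:\omega\rightarrow\kappa$ such that $e_{\xi}^{i}=d_{\xi}\circ h_{i}$ for all $i\leq k$. These injections and $F(x)=\bigcap_{i\leq k}F_{\beta_{i}}(x\circ h_{i})$ are as required.
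\end{proof}

In the situation of the lemma, we say that $d:\omega\rightarrow\kappa$ \emph{avoids} a set $T$ if $d(n)\notin T$ for all $n\notin R$. If $T$ is countable, then $d_{\xi}$ avoids $T$ for all but countably many $\xi$.

\section{Ultrafilters without towers\label{towers}}

This section applies to both Cohen and random forcing.

\begin{proposition}
[\textsf{CH}]\label{towerprop}Every $\mathbb{P}(\kappa)$-name $\{\dot{A}_{\xi}\mid\xi<\omega_{1}\}$ for an increasing tower of length $\omega_{1}$ is uniformly tall.
\end{proposition}

\begin{proof}
If $\kappa\leq\omega_{1}$, the levels are countable and (F4) applies. So let $\kappa\geq\omega_{2}$ and suppose that uniform tallness fails at $\alpha$. For each $\xi$, pick an infinite $\dot{W}_{\xi}\in\mathcal{N}_{\alpha}$ that $\dot{A}_{\xi}$ does not hit. A cofinal part of a tower is a tower, so we may assume that $\dot{W}_{\xi}=F[d_{\xi}]$, with $F$, $d_{\xi}$ and $R$ as in Lemma \ref{copies}.

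Let $T_{\eta}$ be a support of $\dot{A}_{\eta}$. Since $\kappa\geq\omega_{2}$, there is an injection $d:\omega\rightarrow\kappa$ that agrees with the $d_{\xi}$ on $R$ and avoids $\bigcup_{\eta<\omega_{1}}T_{\eta}$. The name $F[d]$ is infinite, being the image of $\dot{W}_{0}$ under an automorphism. As the tower is increasing and the forcing is ccc, some $\dot{A}_{\eta}$ hits $F[d]$.

Choose $\xi\geq\eta$ such that $d_{\xi}$ avoids $T_{\eta}$. Both $d$ and $d_{\xi}$ avoid $T_{\eta}$ and they agree on $R$, so the union of $d_{\xi}\circ d^{-1}$ with the identity on $T_{\eta}$ is an injective function. It is countable, so it extends to a permutation of $\kappa$. By (F2), the induced automorphism fixes $\dot{A}_{\eta}$ and sends $F[d]$ to $\dot{W}_{\xi}$. Hence $\dot{A}_{\eta}$ hits $\dot{W}_{\xi}$. Then so does $\dot{A}_{\xi}$, a contradiction.
\end{proof}

The first part of Theorem \ref{main} follows.

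\begin{theorem}
[\textsf{CH}]\label{towerthm}If $\omega\leq\kappa<\aleph_{\omega}$, then in the extension by $\mathbb{P}(\kappa)$ some ultrafilter intersects every increasing tower.
\end{theorem}

\begin{proof}
Propositions \ref{ultrafilter} and \ref{towerprop} give an ultrafilter $\mathcal{U}$ that intersects every increasing tower of length $\omega_{1}$. Let $\mathcal{A}$ be any increasing tower. If it has a cofinite member, that member is in $\mathcal{U}$. Otherwise $\mathcal{A}$ has no countable cofinal subfamily, because the members of a countable $\subseteq^{\ast}$-chain of coinfinite sets are almost contained in one coinfinite set. By Theorem \ref{kunen}, $\mathcal{A}$ then has a cofinal subsequence of length $\omega_{1}$, and $\mathcal{U}$ intersects it.
\end{proof}

\section{No covering after adding Cohen reals\label{cohen}}

Cohen conditions are finite, and this lets us treat all tall \textsf{P}-ideals.

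\begin{proposition}
[\textsf{CH}]\label{cohenprop}Every $\mathbb{C}(\kappa)$-name $\dot{\mathcal{A}}$ for a tall $\sigma$-directed family is uniformly tall.
\end{proposition}

\begin{proof}
Suppose that uniform tallness fails at $\alpha$. We choose $\dot{A}_{\xi}$ and $\dot{W}_{\xi}$ by recursion on $\xi<\omega_{1}$. Use (F4) to find a member $\dot{A}_{\xi}$ of $\dot{\mathcal{A}}$ that almost contains $\dot{A}_{\eta}$ and hits $\dot{W}_{\eta}$ for every $\eta<\xi$. Then pick an infinite $\dot{W}_{\xi}\in\mathcal{N}_{\alpha}$ that $\dot{A}_{\xi}$ does not hit. We obtain
\[
\dot{A}_{\eta}\text{ hits }\dot{W}_{\xi}\quad\text{if and only if}\quad\xi<\eta.
\]
This property passes to subsequences of the pairs $(\dot{A}_{\xi},\dot{W}_{\xi})$. So we may assume that $\dot{W}_{\xi}=F[d_{\xi}]$, with $F$, $d_{\xi}$ and $R$ as in Lemma \ref{copies}.

Let $T$ be a support of $\dot{A}_{\omega}$ and fix $\xi\geq\omega$ such that $d_{\xi}$ avoids $T$. As $\dot{A}_{\omega}$ does not hit $\dot{W}_{\xi}$, there are a condition $p$ and $k\in\omega$ with
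\[
p\Vdash\dot{A}_{\omega}\cap\dot{W}_{\xi}\subseteq k.
\]
Since $p$ is finite, there is $j<\omega$ such that $d_{j}(n)\notin\dom(p)$ for each of the finitely many $n\in\dom(p\circ d_{\xi})\setminus R$. On $R$ the functions $d_{j}$ and $d_{\xi}$ agree. Therefore $p$ has an extension $q$ with $q\circ d_{j}\supseteq p\circ d_{\xi}$. Since $\dot{A}_{\omega}$ hits $\dot{W}_{j}$, we can extend $q$ further so that
\[
q\Vdash m\in\dot{A}_{\omega}\cap\dot{W}_{j}\quad\text{for some }m\geq k.
\]

Let $r$ be the condition that coincides with $q$ outside $\ran(d_{\xi})$ and satisfies $r\circ d_{\xi}=q\circ d_{j}$. Then $r$ extends $p$, and $r\Vdash m\in\dot{W}_{\xi}$ by (F3). Moreover, $r$ and $q$ can differ only at points $d_{\xi}(n)$ with $n\notin R$, and none of these is in $T$. By (F3) again, $r\Vdash m\in\dot{A}_{\omega}$. This contradicts the choice of $p$ and $k$.
\end{proof}

By Propositions \ref{ultrafilter} and \ref{cohenprop}, the Cohen extension has an ultrafilter that intersects every tall \textsf{P}-ideal. This is the second part of Theorem \ref{main}, whose proof is now complete:

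\begin{theorem}
[\textsf{CH}]\label{cohenthm}If $\omega\leq\kappa<\aleph_{\omega}$, then in the extension by $\mathbb{C}(\kappa)$ the nowhere dense \textsf{P}-sets do not cover $\omega^{\ast}$.
\end{theorem}

\section{Covering after adding random reals\label{random}}

Dow and Guzm\'{a}n ask whether Theorem \ref{cohenthm} holds for $\mathbb{B}(\kappa)$. They point out that their reduction to towers breaks down because a random real diagonalizes the summable ideal. The random sets that do this also yield a negative answer.

\begin{theorem}
[\textsf{CH}]\label{randomthm}If $\kappa\geq\omega_{2}$, then $\mathbb{B}(\kappa)$ forces that $\omega^{\ast}$ is a union of $\aleph_{2}$ nowhere dense \textsf{P}-sets.
\end{theorem}

\begin{proof}
View names as random subsets of $\omega$, defined on $2^{\kappa}$ with its product measure $\mu$. For $S\subseteq\kappa$, let $\mu(\,\cdot\mid S)$ denote conditional probability given the coordinates in $S$, and put
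\[
\Vert\dot{W}\Vert_{S}=\Big(\sum_{n\in\omega}\int\mu(n\in\dot{W}\mid S)^{2}\,d\mu\Big)^{1/2}.
\]
This is monotone in $\dot{W}$, and countably subadditive by Minkowski's inequality. It is also monotone in $S$, since conditional expectation does not increase the $L^{2}$ norm. Let $J_{S}$ be the set of names with $\Vert\dot{W}\Vert_{S}<\infty$, and let $\mathcal{I}_{S}$ be the set of their interpretations in the extension.

\begin{claim}
If $\kappa\setminus S$ is infinite, then $\mathcal{I}_{S}$ is a tall \textsf{P}-ideal.
\end{claim}

The family $\mathcal{I}_{S}$ contains the finite sets and is closed under subsets and finite unions. It is proper, because if $p\Vdash\dot{W}=\omega$, then every term of the sum is at least $\mu(p)^{2}$. Given $\dot{W}_{i}\in J_{S}$ for $i\in\omega$, choose $k_{i}$ with $\Vert\dot{W}_{i}\setminus k_{i}\Vert_{S}\leq2^{-i}$. Then $\bigcup_{i}(\dot{W}_{i}\setminus k_{i})\in J_{S}$. So $J_{S}$ is $\sigma$-directed, and $\mathcal{I}_{S}$ is a \textsf{P}-ideal by the ccc.

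Let $X\subseteq\omega$ be an infinite set in the extension. Since random forcing is $\omega^{\omega}$-bounding, there is a ground model partition of $\omega$ into finite intervals $I_{k}$, $k\geq1$, each of which meets $X$. Take a name $\dot{Y}$, forced to have exactly one point in each $I_{k}$, whose interpretation is a subset of $X$. Choose independent events $b_{k}$ with $\mu(b_{k})=1/k$ that depend only on coordinates outside $S$. Let $\dot{W}$ be the union of the sets $\dot{Y}\cap I_{k}$ for which $b_{k}$ occurs. It is infinite by the second Borel--Cantelli lemma. Also $\sum_{n\in I_{k}}\mu(n\in\dot{W}\mid S)=\mu(b_{k}\mid S)=1/k$, so $\Vert\dot{W}\Vert_{S}^{2}\leq\sum_{k}1/k^{2}$. Hence $X$ has an infinite subset in $\mathcal{I}_{S}$, and the claim is proved.

\medskip

Fix sets $S_{\xi}\subseteq\kappa$, $\xi<\omega_{2}$, whose complements are infinite and pairwise disjoint. It remains to show that no ultrafilter intersects every $\mathcal{I}_{S_{\xi}}$. Suppose $p$ forces that $\dot{\mathcal{U}}$ does. By the ccc and $\sigma$-directedness, there are $\dot{W}_{\xi}\in J_{S_{\xi}}$ with $p\Vdash\dot{W}_{\xi}\in\dot{\mathcal{U}}$. By \textsf{CH}, we may assume that their supports form a $\Delta$-system with root $K$, and that the sequence of random variables $\langle\mu(n\in\dot{W}_{\xi}\mid K)\mid n\in\omega\rangle$ does not depend on $\xi$. Since $K$ is countable, there is $\xi$ with $K\subseteq S_{\xi}$. For $\eta\neq\xi$, the sets $\dot{W}_{\xi}$ and $\dot{W}_{\eta}$ are conditionally independent given the coordinates in $K$, so
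\[
\sum_{n\in\omega}\mu(n\in\dot{W}_{\xi}\cap\dot{W}_{\eta})=\Vert\dot{W}_{\xi}\Vert_{K}^{2}\leq\Vert\dot{W}_{\xi}\Vert_{S_{\xi}}^{2}<\infty.
\]
By the first Borel--Cantelli lemma, $\dot{W}_{\xi}\cap\dot{W}_{\eta}$ is forced to be finite. This is impossible, as $p$ forces it to be in $\dot{\mathcal{U}}$.
\end{proof}

Together, Theorems \ref{towerthm} and \ref{randomthm} show that an ultrafilter intersecting every increasing tower can exist even when the nowhere dense \textsf{P}-sets cover $\omega^{\ast}$.

\section{Open Questions}

We leave the second problem of \cite{DG} open.

\begin{problem}
[Dow, Guzm\'{a}n]Does Theorem \ref{cohenthm} hold for $\kappa\geq\aleph_{\omega}$?
\end{problem}

The same can be asked about towers and random reals.

\begin{problem}
Does Theorem \ref{towerthm} hold for $\mathbb{B}(\kappa)$ when $\kappa\geq\aleph_{\omega}$?
\end{problem}

The bound on $\kappa$ was used only in Proposition \ref{decomposition}, so under \textsf{CH} both answers are positive for any $\kappa$ that satisfies its conclusion. However, that conclusion fails for $\kappa=\aleph_{\omega}$ under Chang's conjecture $(\aleph_{\omega+1},\aleph_{\omega})\twoheadrightarrow(\aleph_{1},\aleph_{0})$. Some $E_{\alpha}$ would have more than $\aleph_{\omega}$ elements, and hence uncountably many distinct elements with ranges inside one countable set. These contain no uncountable $\Delta$-system.

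\end{document}
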